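\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Berger plates with localized damping]{Long-time dynamics of the Berger plate equation with localized damping and arbitrary load}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B41, 35G20, 74K20, 93B07}
\keywords{plate equation, nonlocal nonlinearity, localized damping, global attractor}

\begin{abstract}
We study the plate equation with the nonlocal term $-f(\|\nabla u\|)\Delta u$, in $\R^n$ or in a bounded hinged domain, when the damping may vanish on open sets. For every $f\ge0$, the equation has a bounded absorbing set for all loads if and only if the Schr\"odinger equation is observable from the damping coefficient. For Berger's law this set is reached at an exponential rate independent of the size of the data, even under buckling and non-conservative forces. In bounded domains there is a regular finite-dimensional global attractor for every load. In $\R^n$, for $f\ge 0$ and every load, a compact set attracts all trajectories, and a global attractor exists once the damping outside a ball exceeds a threshold. No unique continuation property is used. The main tool is an observability inequality whose constant does not depend on the time-dependent tension.
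\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behaviour, as $t\to\infty$, of the solutions of
\begin{gather}
u_{tt}+\Delta^2u+\alpha(x)u_t+\lambda u-f(\|\nabla u(t)\|)\Delta u+g(u)+c(x)\cdot\nabla u=h(x),\label{eq}\\
u(0)=u_0,\qquad u_t(0)=u_1,\label{data}
\end{gather}
in $\R^+\times\Omega$. Either $\Omega=\R^n$ and $\lambda>0$, or $\Omega\subset\R^n$ is a bounded domain, $\lambda\ge0$, and the plate is hinged. Precisely, $A=-\Delta$ is the Dirichlet Laplacian in $H=L^2(\Omega)$ and $\Delta^2$ means $A^2$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $H$, and assume throughout that
\begin{equation}\label{basic}
\alpha\in L^\infty(\Omega),\quad \alpha\ge0,\qquad h\in H,\qquad f\in C^1([0,\infty)).
\end{equation}
The nonlinear terms belong to one of two classes.
\begin{itemize}
\item[(I)] $f\ge0$, $g=0$ and $c=0$.
\item[(II)] $c\in L^\infty(\Omega;\R^n)$, $g\in C^1(\R)$ and, for some $m,k_1,k_2>0$,
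\[
k_1z^m-k_2\le f(z)\le k_2(1+z^m),\qquad g(s)s\ge0,\qquad |g'(s)|\le k_2(1+|s|^{p-1}).
\]
Here $p=1$ if $\Omega=\R^n$, while $1\le p<1+\frac m2$ and $(n-2)p\le n$ if $\Omega$ is bounded.
\end{itemize}
Class (II) contains Berger's law $f(z)=z^2-\Gamma$ \cite{Be} with any compression $\Gamma$. The term $c\cdot\nabla u$ is the non-conservative force of panel flutter.

Our only hypothesis on the damping is the observability of the Schr\"odinger group:
\begin{equation}\label{O}
\|v\|^2\le C\int_0^{T_0}\|\sqrt\alpha\,e^{isA}v\|^2ds\quad\text{for some $T_0,C>0$ and all complex }v\in H.
\end{equation}
It holds if $\alpha$ has a positive lower bound on one of the following sets:
\begin{itemize}
\item the exterior of a ball in $\R^n$ \cite{WWZ};
\item a nonempty periodic open subset of $\R^n$ \cite{Ta}, or a periodic set of positive measure in $\R^2$ \cite{LM};
\item any nonempty open subset of a rectangle \cite{Ja};
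\item an open subset of a smooth bounded domain satisfying the geometric control condition \cite{Le}.
\end{itemize}
Non-periodic examples are given in \cite{GK}.

The phase space is $\cH=D(A)\times H$, with $\|(u,v)\|_{\cH}^2=\|Au\|^2+\lambda\|u\|^2+\|v\|^2$. This norm dominates $\|u\|$ and $\|\nabla u\|$. We write $U=(u,u_t)$, and similarly for other letters. Put $d(v)=\int_\Omega\alpha v^2dx$, $F(s)=\int_0^sf(\sqrt r)\,dr$, $G(s)=\int_0^sg(r)\,dr$ and
\[
\cE(U)=\tfrac12\|U\|_{\cH}^2+\tfrac12F(\|\nabla u\|^2)+\int_\Omega G(u)\,dx+k_0 .
\]
In case (I) we take $k_0=0$. In case (II) we choose $k_0$ so that $\cE$ is comparable to $1+\|U\|^2_{\cH}+\|\nabla u\|^{m+2}$. The nonlinear terms are Lipschitz from bounded subsets of $D(A)$ into $H$, so semigroup theory and Gronwall's inequality give the following standard result.

\begin{theorem}\label{T:wp}
Assume (I) or (II). For every $(u_0,u_1)\in\cH$, problem \eqref{eq}--\eqref{data} has a unique weak solution $U\in C([0,\infty);\cH)$. It is locally Lipschitz in the data, and
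\begin{equation}\label{energy}
\frac{d}{dt}\cE(U)+d(u_t)=(h-c\cdot\nabla u,u_t).
\end{equation}
\end{theorem}

Let $S(t)$ be the resulting semigroup in $\cH$.

For class (I) in $\R^n$, Arat, Khanmamedov and Simsek \cite{AKS} obtained a global attractor when $\alpha\ge\alpha_0>0$ everywhere. In \cite[Remark 1.2]{AKS} they left open the long-time dynamics, and the unique continuation property, when $\alpha$ vanishes on a set of positive measure. Khanmamedov and Yayla \cite{KY} allowed $\alpha$ to vanish where an additional strong damping acts, and posed the question again for weak damping alone. A different nonlocal term, with $\alpha>0$ a.e., is treated in \cite{KS}.

For local nonlinearities one shows by unique continuation that the system is gradient. This is done in \cite{Kh} for damping outside a ball. Loyola \cite{Lo} obtains semiglobal stabilization under \eqref{O} for analytic nonlinearities in bounded domains, and names the Berger model as a further problem. The nonlocal term obstructs this route: if $b(t)=f(\|\nabla u(t)\|)$ is the tension, the equation for $u_t$ contains the source $b'(t)\Delta u$, which Carleman estimates do not control. For the von K\'arm\'an plate, unique continuation is taken as a hypothesis in \cite{GLW}. Geredeli and Webster \cite{GW} avoid it for a Berger plate with boundary damping, by constructing an absorbing ball with multipliers. Non-conservative forces, which destroy the gradient structure, are treated in \cite{CL,HLW} with damping in the whole domain.

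We use neither unique continuation nor geometric multipliers, and we place no restriction on the load. Our first result says that the nonlinear plate needs exactly as much damping as the linear one.

\begin{theorem}\label{T:abs}
\textup{(i)} Assume (I). If \eqref{O} holds, then $S(t)$ has a bounded absorbing set for every $h\in H$. If \eqref{O} fails, it has none for $h=0$.

\textup{(ii)} Assume (I) and \eqref{O}, and let $f$ be nondecreasing. There are $C,\nu>0$, depending only on $\Omega$, $\lambda$ and $\alpha$, such that all solutions satisfy
\[
\cE(U(t))\le Ce^{-\nu t}\cE(U(0))+C\|h\|^2,\qquad t\ge0 .
\]

\textup{(iii)} Assume (II) and \eqref{O}. There are $C,\nu>0$, independent of the initial data, such that $\cE(U(t))\le Ce^{-\nu t}\cE(U(0))+C$ for $t\ge 0$.
\end{theorem}

Taking $f=0$ shows that \eqref{O} is equivalent to the exponential stability of the linear plate. Taking $h=0$ in (ii) gives exponential decay with constants independent of the data and of $f$.

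\begin{theorem}\label{T:bdd}
Let $\Omega$ be bounded. Assume \eqref{O}, and (I) or (II). For every $h\in H$, the semigroup has a global attractor in $\cH$. It is bounded in $D(A^2)\times D(A)$ and has finite fractal dimension.
\end{theorem}

Let $\cK$ be the set of values of all bounded complete trajectories with $\alpha u_t\equiv0$. It is invariant and contains the equilibria.

\begin{theorem}\label{T:Rn}
Let $\Omega=\R^n$, assume (I), and let $h\in H$ be arbitrary.

\textup{(i)} If \eqref{O} holds, then $\cK$ is compact in $\cH$ and $\operatorname{dist}(S(t)\varphi,\cK)\to0$ for every $\varphi\in\cH$. Moreover, for every bounded $\cB\subset\cH$ and every $\varepsilon>0$,
\[
\sup_{\varphi\in\cB}\ \operatorname{meas}\{t\ge0:\operatorname{dist}(S(t)\varphi,\cK)>\varepsilon\}<\infty .
\]

\textup{(ii)} For every $r_0>0$ there is $\alpha_*=\alpha_*(n,\lambda,r_0,f,h)\ge 0$ with the following property. If $\alpha\ge\alpha_0>\alpha_*$ a.e.\ in $\{|x|\ge r_0\}$, then the semigroup has a global attractor in $\cH$, bounded in $H^4(\R^n)\times H^2(\R^n)$. The coefficient $\alpha$ may vanish identically in the ball.
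\end{theorem}

Some points lie outside these results. We do not decide whether $\cK$ consists of equilibria. Theorem \ref{T:Rn}(ii) says nothing about $\alpha_0\le\alpha_*$. We also do not cover the full range of local nonlinearities of \cite{KY}.

In Section 2 we prove an observability inequality that is uniform with respect to the tension. Section 3 derives Theorem \ref{T:abs} from it. The attractors are constructed in Section 4, and Section 5 deals with their regularity and dimension.

\section{An observability inequality independent of the tension}

We use the resolvent criterion \cite[Theorem 5.1]{Mi} (see also \cite{BZ}): condition \eqref{O} holds if and only if
\begin{equation}\label{Hautus}
\|v\|\le C\big(\|(A-z)v\|+\|\sqrt\alpha\,v\|\big)\quad\text{for some $C$ and all }z\in\R,\ v\in D(A).
\end{equation}
In this section \eqref{O} is assumed, and constants depend only on $\Omega$, $\lambda$ and $\alpha$.

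\begin{lemma}\label{L:weight}
We have
\begin{equation}\label{Poinc}
\|v\|^2\le C\big(d(v)+\|\nabla v\|^2\big),\qquad v\in H^1_0(\Omega).
\end{equation}
Moreover, there is a function $a$ with $C^{-1}\alpha\le a\le C\alpha$ such that, for all $u\in D(A)$, $r\in H$ and $\sigma>0$,
\begin{equation}\label{para}
\Big|\int_0^\sigma(a\,Ae^{-sA}u,e^{-sA}r)\,ds\Big|\le C(\|Au\|+\|u\|)\|r\| .
\end{equation}
\end{lemma}

\begin{proof}
If $\Omega$ is bounded, \eqref{Poinc} is Poincar\'e's inequality, and \eqref{para} holds with $a=\alpha$ because $\|e^{-sA}\|$ decays exponentially.

Let $\Omega=\R^n$. Apply \eqref{Hautus} with $z=0$ to $v=\chi((x-y)/\ell)$, where $0\ne\chi\in C_0^\infty((0,1)^n)$. Since $\|Av\|\le C\ell^{-2}\|v\|$, there is $\ell$ such that the mean $\alpha_Q$ of $\alpha$ over any cube $Q$ of side $\ell$ is bounded below by a positive constant. Partition $\R^n$ into such cubes. Poincar\'e's inequality on each of them gives \eqref{Poinc}.

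Set $a=\alpha/\alpha_Q$ on each cube $Q$ of the partition. Then $a-1$ is bounded and has mean zero on each $Q$. By the $L^1$ Poincar\'e inequality,
\[
|((a-1)\phi,\psi)|\le C\|\nabla(\phi\psi)\|_{L^1}\le C\big(\|\nabla\phi\|\|\psi\|+\|\phi\|\|\nabla\psi\|\big).
\]
For $\phi=Ae^{-sA}u$ and $\psi=e^{-sA}r$, the right side is at most $Cs^{-3/2}\|u\|\|r\|$, which is integrable over $s\ge1$. Also
\[
\int_1^\sigma(Ae^{-sA}u,e^{-sA}r)\,ds=\tfrac12\big((e^{-2A}-e^{-2\sigma A})u,r\big).
\]
Finally, the range $s\le1$ contributes at most $C\|Au\|\|r\|$ to \eqref{para}.
\end{proof}

For a real function $b\in L^\infty(\R)$, put $b^\pm=\max\{\pm b,0\}$ and
\[
L_bu=u_{tt}+A^2u+b(t)Au+\lambda u,\qquad e_b(u)=\|U\|_{\cH}^2+b^+\|\nabla u\|^2 .
\]
Let $\nn{\cdot}$ be the norm of $L^2(\R;H)$, also used for pairs of functions.

The next lemma shows that observing the velocity suffices to observe the displacement. It is a weighted form of the fact that the spectral subspaces of a block matrix with ordered diagonal entries are graphs of contractions \cite{DK}.

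\begin{lemma}\label{L:heat}
Let $u$ be real, with $u\in H^2(\R;D(A^k))$ for every $k$, and let $R=L_bu$. Then
\[
\nn{\sqrt\alpha\,Au}^2+\lambda\nn{\sqrt\alpha\,u}^2\le C\int_\R\big(d(u_t)+b^-\|\nabla u\|^2+\|R\|\,\|U\|_{\cH}\big)dt .
\]
\end{lemma}

\begin{proof}
The function $y(s,t)=e^{-sA}u(t)$ satisfies
\[
y_{tt}+y_{ss}-b\,y_s+\lambda y=e^{-sA}R .
\]
Multiply by $2a y_s$ and integrate over $(t,x)\in\R\times\Omega$. We integrate by parts only in $t$, so the roughness of $a$ plays no role. With $J(s)=\iint a\,(y_s^2+\lambda y^2-y_t^2)\,dx\,dt$, we get
\[
J'(s)=2\iint ab\,y_s^2\,dx\,dt+2\iint a\,y_s\,e^{-sA}R\,dx\,dt .
\]
Since $A$ is injective, $J(s)\to0$ as $s\to\infty$. Integrate over $0<s<\sigma$ and let $\sigma\to\infty$. We use \eqref{para} for the last term, and $2\int_0^\infty\|Ae^{-sA}u\|^2ds=\|\nabla u\|^2$ for the term containing $b$. This gives
\[
J(0)\le C\int_\R\big(b^-\|\nabla u\|^2+\|R\|\,\|U\|_{\cH}\big)dt .
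\]
The claim follows because $a$ is comparable to $\alpha$.
\end{proof}

We now prove the main estimate. Its first step is a transmutation, in the spirit of \cite{Mi}, in which the tension is placed in a self-adjoint operator acting on the time variable.

\begin{theorem}\label{T:key}
Assume \eqref{O}. There is $C=C(\Omega,\lambda,\alpha)$ such that, for every real $b\in L^\infty(\R)$ and every real $u\in L^2(\R;D(A))\cap H^1(\R;H)$ with $R=L_bu\in L^2(\R;H)$,
\begin{equation}\label{key}
\int_\R e_b(u)\,dt\le C\int_\R\big(\|R\|^2+d(u_t)+b^-\|\nabla u\|^2\big)dt .
\end{equation}
\end{theorem}

\begin{proof}
Replacing $u$ by $e^{-\varepsilon A}u$ and letting $\varepsilon\to0$ at the end, we may assume that $u$ is as in Lemma \ref{L:heat}. Put
\[
Z=(Au,\ u_t+i\sqrt\lambda\,u),\qquad\text{so that}\qquad \nn{Z}^2=\int_\R\|U\|^2_{\cH}\,dt .
\]
Direct substitution shows that
\[
(A+\cL)Z=(R,0),\qquad
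\cL=\begin{pmatrix}b(t)&\partial_t\\-\partial_t&0\end{pmatrix}-i\sqrt\lambda\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The first matrix is self-adjoint in $L^2(\R;\mathbb C^2)$, with domain $H^1(\R;\mathbb C^2)$. Therefore $\|e^{is\cL}\|\le e^{\sqrt\lambda|s|}$, whatever $b$ is. The operator $\cL$ acts only on the variable $t$, so $e^{is\cL}$ commutes with $e^{isA}$ and with multiplication by $\sqrt\alpha$. Since
\[
\frac{d}{ds}\big(e^{is\cL}e^{isA}Z\big)=ie^{is\cL}e^{isA}(R,0),
\]
we obtain, for $0\le s\le T_0$,
\[
\nn{e^{isA}Z-e^{-is\cL}Z}\le C\nn{R},\qquad
\nn{\sqrt\alpha\,e^{isA}Z}\le C\big(\nn{\sqrt\alpha\,Z}+\nn{R}\big).
\]
Apply \eqref{O} to both components of $Z(t)$ and integrate in $t$. Using Lemma \ref{L:heat}, we find
\[
\nn{Z}^2\le C\big(\nn{\sqrt\alpha\,Z}^2+\nn{R}^2\big)
\le C\int_\R\big(d(u_t)+b^-\|\nabla u\|^2\big)dt+C\nn{R}\,\nn{Z}+C\nn{R}^2 .
\]
Hence $\nn Z^2$ is bounded by the right side of \eqref{key}. Finally, multiplying $L_bu=R$ by $u$ gives
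\[
\int_\R b^+\|\nabla u\|^2dt\le\int_\R\big(\|u_t\|^2+b^-\|\nabla u\|^2+(R,u)\big)dt ,
\]
which completes the proof.
\end{proof}

We shall use two localized forms. Let $u$ be a weak solution of $L_bu=R$ on an interval, and let $\theta$ be smooth with compact support in its interior. Since $L_b(\theta u)=\theta R+2\theta'u_t+\theta''u$, Theorem \ref{T:key} gives
\begin{equation}\label{loc}
\int\theta^2e_b(u)\,dt\le C\int\theta^2\big(\|R\|^2+d(u_t)+b^-\|\nabla u\|^2\big)dt+C\int(\theta'^2+\theta''^2)\|U\|_{\cH}^2\,dt .
\end{equation}
Fix $0\ne\theta_1\in C_0^\infty(0,1)$ with $0\le\theta_1\le1$, and put $\theta_T(t)=\theta_1(t/T)$ for $T\ge1$. The choice $\theta=\theta_T$ yields
\begin{equation}\label{inf}
\inf_{[0,T]}e_b(u)\le\frac CT\int_0^T\big(\|R\|^2+d(u_t)+b^-\|\nabla u\|^2\big)dt+\frac C{T^2}\sup_{[0,T]}\|U\|_{\cH}^2 .
\end{equation}

\section{Existence of the absorbing set}

For a solution of \eqref{eq} we write $b(t)=f(\|\nabla u(t)\|)$. Theorem \ref{T:abs} is the union of the next three theorems.

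\begin{theorem}\label{T:I}
Assume (I) and \eqref{O}. Then there is a bounded, forward invariant absorbing set $\cB_0$. If $\alpha_1$ satisfies \eqref{O}, the same set $\cB_0$ serves for all $\alpha$ bounded below by a positive multiple of $\alpha_1$. If $f$ is nondecreasing, the estimate of Theorem \ref{T:abs}(ii) holds.
\end{theorem}

\begin{proof}
Put $\Psi=\cE-(h,u)+C_1\|h\|^2$, with $C_1=C_1(\Omega,\lambda)$ chosen so that
\[
\tfrac12\cE\le\Psi\le2\cE+2C_1\|h\|^2 .
\]
By \eqref{energy}, $\Psi'=-d(u_t)$ along solutions. Hence
\begin{equation}\label{diss}
\int_0^\infty d(u_t)\,dt\le\Psi(U(0)),\qquad\sup_{t\ge0}\|U(t)\|_{\cH}^2\le4\Psi(U(0)).
\end{equation}
We have $L_bu=h-\alpha u_t$ and $b\ge0$. Apply \eqref{inf} with $\alpha_1$ as the observation coefficient; one may take $\alpha_1=\alpha$. By \eqref{diss},
\begin{equation}\label{infI}
\inf_{[0,T]}e_b(u)\le C_0\|h\|^2+\frac CT\,\Psi(U(0)),
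\end{equation}
where $C_0$ depends only on $\Omega,\lambda,\alpha_1$, and $C$ depends also on $\alpha$.

Let $\Psi_*$ be the supremum of $\Psi$ over the ball $\|U\|_{\cH}^2\le C_0\|h\|^2+1$. By \eqref{infI}, a solution meets this ball before the time $1+C\Psi(U(0))$. Since $\Psi$ is nonincreasing, $\cB_0=\{\Psi\le\Psi_*\}$ has the required properties.

If $f$ is nondecreasing, then $F(\|\nabla u\|^2)\le b\|\nabla u\|^2$, and so $2\cE\le e_b(u)$. Thus \eqref{infI} gives
\[
\Psi(U(T))\le C\|h\|^2+\frac CT\,\Psi(U(0)),
\]
with $C$ independent of $f$. It remains to fix $T\ge\max\{1,2C\}$ and iterate.
\end{proof}

\begin{theorem}
Assume (I) and $h=0$. If \eqref{O} fails, there is no bounded absorbing set.
\end{theorem}

\begin{proof}
Since \eqref{Hautus} fails, there are $z_k\in\R$ and unit vectors $v_k$ with
\[
\varepsilon_k=\|(A-z_k)v_k\|+\|\sqrt\alpha\,v_k\|\to0 .
\]
Passing to real or imaginary parts, we may take $v_k$ real. Project $v_k$ on the spectral interval $|z-z_k|\le\sqrt{\varepsilon_k}$ of $A$, which changes it by at most $\sqrt{\varepsilon_k}$. Normalize it, and redefine $z_k=\|\nabla v_k\|^2$. Then $\|\sqrt\alpha\,v_k\|\to0$, and the spectral support of $v_k$ lies within $o(1)$ of $z_k$.

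Given $r>0$, let $y_k$ solve
\[
y''+\big(z_k^2+\lambda+z_kf(\sqrt{z_k}\,|y|)\big)y=0,\qquad y(0)=0,\quad y'(0)=r .
\]
Then $y_k'^2+(z_k^2+\lambda)y_k^2+F(z_ky_k^2)=r^2$, and hence $|y_k'|+(1+z_k)|y_k|\le Cr$. The function $y_kv_k$ has energy $r^2/2+o(1)$. It solves \eqref{eq} up to the remainder
\[
y_k(A^2-z_k^2)v_k+f(\sqrt{z_k}\,|y_k|)\,y_k(A-z_k)v_k+y_k'\,\alpha v_k ,
\]
which tends to zero in $L^\infty(\R^+;H)$. By Gronwall's inequality, $\cE(S(T)(0,rv_k))\to r^2/2$ for every fixed $T$. As $r$ is arbitrary, no bounded set is absorbing.
\end{proof}

In case (II) the lower-order forces are dominated by the superquadratic part of the energy, as in \cite{CL,HLW}. In $\R^n$ this fails for the long-wave part of $g(u)$, which we treat separately.

\begin{theorem}
Assume (II) and \eqref{O}. Then the estimate of Theorem \ref{T:abs}(iii) holds.
\end{theorem}

\begin{proof}
By \eqref{energy} we have $\cE'\le C\cE$. It therefore suffices to find $T,\delta,E_0>0$ such that
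\[
\cE(U(0))\ge E_0\quad\Longrightarrow\quad\cE(U(T))\le(1-\delta)\,\cE(U(0)).
\]
Fix $T\ge1$ and suppose that no such $\delta$ and $E_0$ exist. Then there is a sequence of solutions, whose index we omit, with $E:=\cE(U(0))\to\infty$ and $\cE(U(T))\ge E-o(E)$. We shall bound $T$ by a constant. Below, $o(\cdot)$ refers to this sequence, and $C$ is independent of $T$ and of the parameter $M$ introduced later.

The right side of \eqref{energy} is $O(\cE^{\frac12+\frac1{m+2}})$, and the exponent is less than $1$. Consequently, on $[0,T]$,
\begin{equation}\label{large}
\begin{gathered}
\cE(U(t))=E+o(E),\qquad\int_0^Td(u_t)\,dt=o(E),\\
\|\nabla u\|^2\le CE^{\frac2{m+2}},\qquad|b|\le CE^{\frac m{m+2}},\qquad b^-\le k_2 .
\end{gathered}
\end{equation}
Fix $M\ge1$ and put $\kappa=ME^{-m/(m+2)}$. Let $P$ be the spectral projection of $A$ on $[0,\kappa]$. We claim that
\begin{equation}\label{twoclaims}
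\|(1-P)g(u)\|^2\le CE/M+o(E),\qquad\sup_{[0,T]}\|Pu_t\|^2=o(E).
\end{equation}
If $\Omega$ is bounded, then $P=0$ for large $E$, and $\|g(u)\|^2\le C(1+\|\nabla u\|^{2p})=o(E)$ because $2p<m+2$.

If $\Omega=\R^n$, then $g$ is Lipschitz, and
\[
\|(1-P)g(u)\|^2\le\kappa^{-1}\|\nabla g(u)\|^2\le CE/M .
\]
Since $\kappa|b|\le CM$, the equation gives $\|Pu_{tt}\|\le C_M\sqrt E$. By \eqref{Poinc} and \eqref{large}, $\|u(t)-u(s)\|=o(\sqrt E)$ uniformly for $s,t\in[0,T]$. Taylor's formula now gives, for $0<\tau\le\frac12$,
\[
\|Pu_t(t)\|\le\tau^{-1}o(\sqrt E)+C_M\tau\sqrt E .
\]
As $\tau$ is arbitrary, \eqref{twoclaims} follows.

The function $v=(1-P)u$ solves
\[
L_bv=(1-P)\big(h-\alpha u_t-g(u)-c\cdot\nabla u\big),
\]
and $d(v_t)\le2d(u_t)+C\|Pu_t\|^2$. Apply \eqref{loc} to $v$ with $\theta=\theta_T$. By \eqref{large} and \eqref{twoclaims},
\[
\int_0^T\theta_T^2\|u_t\|^2dt\le C\Big(\frac TM+\frac1T\Big)E+o(E).
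\]
Next, multiply \eqref{eq} by $\theta_T^2u$. Using $g(s)s\ge0$, $\int|\theta_T'|\,dt\le C$ and \eqref{large}, we get
\[
\int_0^T\theta_T^2\big(\|Au\|^2+\lambda\|u\|^2+b\|\nabla u\|^2\big)dt\le\int_0^T\theta_T^2\|u_t\|^2dt+CE+o(E).
\]
By (II), $\cE\le C(1+\|U\|_{\cH}^2+b\|\nabla u\|^2)$ whenever $\cE$ is large. Combining these estimates, dividing by $E$ and passing to the limit, we obtain $T\le C(T/M+1)$. Letting $M\to\infty$ gives $T\le C$. Hence every larger $T$ has the required property.
\end{proof}

\section{Existence of the global attractor}

We first prove a quasi-stability inequality in the sense of \cite[Section 7.9]{CL}. The truncation of $f$ near the origin follows \cite{KY}.

\begin{lemma}\label{L:qs}
Assume \eqref{O}, and (I) or (II). Let $u^1,u^2$ be solutions with $\|U^j(t)\|_{\cH}\le\rho$ for $t\ge0$, and put $w=u^1-u^2$. Then
\begin{equation}\label{qs}
\|W(t)\|_{\cH}^2\le Ce^{-\nu t}\|W(0)\|_{\cH}^2+C\sup_{0\le s\le t}\|w(s)\|^2,
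\end{equation}
where $C,\nu>0$ depend on the solutions only through $\rho$.
\end{lemma}

\begin{proof}
Let $T\ge1$, $0<\eta<1$ and $\mu=\sup_{[0,T]}\|w\|^2$. Constants without subscripts are independent of $T$ and $\eta$. Put $b=f(\max\{\|\nabla u^1\|,\eta\})$. Since $\frac d{dt}\|\nabla u^1\|^2=2(Au^1,u^1_t)$, we have
\[
|b|\le C,\qquad|b'|\le C/\eta,\qquad|b-f(\|\nabla u^1\|)|\le C\eta .
\]
Thus $L_bw+\alpha w_t=R$, where
\[
\|R\|\le C\eta\|Aw\|+C\|w\|_{H^1}\le C\eta\|W\|_{\cH}+C_\eta\|w\| .
\]
Here and below we use $\|\nabla w\|^2\le\|Aw\|\|w\|$. The quantity $I=\|W\|_{\cH}^2+b\|\nabla w\|^2$ satisfies $\frac12\|W\|_{\cH}^2-C\mu\le I\le C\|W\|_{\cH}^2$, and
\[
I'+2d(w_t)=2(R,w_t)+b'\|\nabla w\|^2\le C\eta\|W\|_{\cH}^2+C_\eta\mu .
\]
Choose $\eta=\eta_0/T$ with a sufficiently small constant $\eta_0$. Integration gives
\begin{equation}\label{forward}
\sup_{[s,T]}\|W\|_{\cH}^2+\int_s^Td(w_t)\,dt\le C\|W(s)\|_{\cH}^2+C_T\mu,\qquad0\le s\le T .
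\end{equation}
Apply \eqref{inf} to $w$, noting that $b^-\|\nabla w\|^2\le\eta\|W\|_{\cH}^2+C_\eta\mu$. By \eqref{forward} with $s=0$,
\[
\inf_{[0,T]}\|W\|_{\cH}^2\le\frac CT\|W(0)\|_{\cH}^2+C_T\mu .
\]
Using \eqref{forward} again, from a time at which this infimum is attained, we find
\[
\|W(T)\|_{\cH}^2\le\frac CT\|W(0)\|_{\cH}^2+C_T\mu .
\]
Fix $T\ge\max\{1,2C\}$ and iterate. Intermediate times are covered by the Lipschitz dependence on the data.
\end{proof}

In $\R^n$ the last term of \eqref{qs} is not compact, and we need a substitute for Rellich's theorem. By \cite[Theorem 1.1]{WWZ}, integrated in time, the indicator function $\alpha_1$ of $\{|x|\ge r_0\}$ satisfies \eqref{O}. Let $\cB_0$ be the corresponding set from Theorem \ref{T:I}. It does not depend on $\alpha$, and we define
\[
\alpha_*=\sup\{f(\|\nabla u\|):(u,v)\in\cB_0\}.
\]

\begin{lemma}\label{L:tail}
Let $\Omega=\R^n$, assume (I), and let $\alpha\ge\alpha_0>\alpha_*$ a.e.\ in $\{|x|\ge r_0\}$. If $U_k$ are solutions in $\cB_0$ and $t_k\to\infty$, then $\{u_k(t_k)\}$ is precompact in $H$.
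\end{lemma}

\begin{proof}
Put $\hat\alpha=\max\{\alpha,\alpha_0\}$ and $\delta=\alpha_0/2$. Let $0\le b\le\alpha_*$ and $L_bw+\hat\alpha w_t=0$. The functional
\[
I=\tfrac12\|W\|_{\cH}^2+\delta(w,w_t)+\frac\delta2\int\hat\alpha w^2dx
\]
is comparable to $\|W\|_{\cH}^2$, since $\delta|(w,w_t)|\le\frac14\|w_t\|^2+\frac{\delta}{2}\alpha_0\|w\|^2$. Moreover,
\[
I'\le-\delta\|W\|_{\cH}^2-b(Aw,w_t)\le-\tfrac12(\alpha_0-\alpha_*)\|W\|_{\cH}^2 .
\]
Hence $\|W(t)\|_{\cH}\le Ce^{-\nu t}\|W(0)\|_{\cH}$, uniformly in $b$.

Fix $T$. A solution $u$ in $\cB_0$ splits on $[0,T]$ as $u=w+y$. Here $w$ is as above, with the tension and the initial data of $u$, and
\[
L_by+\hat\alpha y_t=h+(\hat\alpha-\alpha)u_t,\qquad Y(0)=0 .
\]
We claim that the set of all such $y(T)$ is precompact in $H$.

The functions $\|\nabla u(t)\|^2$ are uniformly Lipschitz, so the tensions form a precompact subset of $C[0,T]$. Since $y$ depends continuously on $b$, uniformly for bounded sources, it is enough to consider a fixed $b$. The load $h$ then contributes a fixed element. The other source is bounded in $L^2((0,T)\times B)$ and supported in $B=\{|x|\le r_0\}$.

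The adjoint of the map from such sources to $y(T)$ sends $\phi\in H$ to the restriction to $(0,T)\times B$ of the solution of
\[
L_b\zeta-\hat\alpha\zeta_t=0,\qquad\zeta(T)=0,\quad\zeta_t(T)=-\phi .
\]
This solution is bounded in $C([0,T];H^2)\cap C^1([0,T];L^2)$ by $C_T\|\phi\|$. By Rellich's theorem the adjoint map is compact, which proves the claim.

Apply this splitting on $[t_k-T,t_k]$. For large $k$, the functions $u_k(t_k)$ lie within $Ce^{-\nu T}$ of a precompact set. Since $T$ is arbitrary, the lemma follows.
\end{proof}

\begin{theorem}\label{T:att}
Under the assumptions of Theorem \ref{T:bdd}, or of Theorem \ref{T:Rn}(ii), the semigroup has a global attractor $\mathcal A$ in $\cH$.
\end{theorem}

\begin{proof}
By Section 3 there is a bounded, forward invariant absorbing set, so it is enough to prove asymptotic compactness. Let $U_k$ be solutions in this set and let $t_k\to\infty$.

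For each $s\le0$, the sequence $u_k(t_k+s)$ is precompact in $H$. This follows from Rellich's theorem if $\Omega$ is bounded, and from Lemma \ref{L:tail} otherwise. These functions of $s$ are uniformly Lipschitz with values in $H$. So a subsequence converges in $C([-T,0];H)$ for every $T$. Along it, Lemma \ref{L:qs} gives
\[
\limsup_{k,l\to\infty}\|U_k(t_k)-U_l(t_l)\|_{\cH}^2\le Ce^{-\nu T}\qquad\text{for every }T .
\]
Thus the subsequence $U_k(t_k)$ converges in $\cH$.
\end{proof}

Without any largeness of $\alpha$, compactness still holds at the times when the dissipation is small.

\begin{lemma}\label{L:seq}
Assume (I) and \eqref{O}. Let $U_k$ be uniformly bounded solutions on $[-\tau_k,\tau_k]$, where $\tau_k\to\infty$ and $\int_{-\tau_k}^{\tau_k}d(u_{kt})\,dt\to0$. Then a subsequence of $U_k(0)$ converges in $\cH$ to a point of $\cK$.
\end{lemma}

\begin{proof}
The tensions $b_k\ge0$ are bounded and equicontinuous, so we may assume that they converge locally uniformly. The difference $w=u_k-u_l$ solves
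\[
L_{b_k}w=-\alpha w_t-(b_k-b_l)Au_l .
\]
As $k,l\to\infty$, the right side and $\sqrt\alpha\,w_t$ tend to zero in $L^2_{\rm loc}(\R;H)$.

Apply \eqref{loc} with $\theta(t)=e^{-\varepsilon\sqrt{1+t^2}}\chi(t/\tau)$. Here $\tau\ge1$, and $\chi\in C_0^\infty(-2,2)$ is nonnegative and equals $1$ on $[-1,1]$. We have
\[
|\theta'|+|\theta''|\le C\varepsilon\theta+Ce^{-\varepsilon\tau}\mathbf 1_{\{|t|\le2\tau\}} .
\]
For a fixed small $\varepsilon$ the first term is absorbed, and we obtain
\[
\limsup_{k,l\to\infty}\int\theta^2\|W\|_{\cH}^2\,dt\le C\tau e^{-2\varepsilon\tau}.
\]
Letting $\tau\to\infty$ shows that $U_k$ is Cauchy in $L^2_{\rm loc}(\R;\cH)$. By the Lipschitz dependence on the data, it is Cauchy locally uniformly in time. Its limit is a bounded complete trajectory with $\alpha u_t\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Rn}(i)]
Every bounded complete trajectory lies in the absorbing set, so $\cK$ is bounded. Lemma \ref{L:seq} then shows that $\cK$ is compact.

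Let $\cB$ be bounded and $\varepsilon>0$. By Lemma \ref{L:seq}, arguing by contradiction, there are $\tau,\delta>0$ such that every solution starting in $\cB$ satisfies
\[
t\ge\tau,\quad\int_{t-\tau}^{t+\tau}d(u_t)\,ds\le\delta\quad\Longrightarrow\quad\operatorname{dist}(U(t),\cK)\le\varepsilon .
\]
By \eqref{diss}, the integral tends to zero as $t\to\infty$, which gives the convergence. By \eqref{diss} and Fubini's theorem, the set of $t\ge\tau$ where the integral exceeds $\delta$ has measure at most $2\tau\delta^{-1}\sup_{\cB}\Psi$.
\end{proof}

\section{Regularity and dimension of the global attractor}

The next theorem completes the proofs of Theorems \ref{T:bdd} and \ref{T:Rn}.

\begin{theorem}
The attractor $\mathcal A$ of Theorem \ref{T:att} is bounded in $D(A^2)\times D(A)$. If $\Omega$ is bounded, it has finite fractal dimension.
\end{theorem}

\begin{proof}
Let $U$ be a complete trajectory in $\mathcal A$, and put $w(t)=u(t+\tau)-u(t)$ for $\tau>0$. Then $\|w(t)\|\le C\tau$ for all $t$. Apply \eqref{qs} from an initial time tending to $-\infty$. This gives $\|W(t)\|_{\cH}\le C\tau$ for all $t\in\R$, with $C$ independent of the trajectory. Dividing by $\tau$ and letting $\tau\to0$, we bound $\|Au_t\|$ and $\|u_{tt}\|$ for a.e.\ $t$. Equation \eqref{eq} then bounds $\|A^2u\|$. By continuity in $\cH$ and weak lower semicontinuity, the bounds on $\|A^2u\|$ and $\|Au_t\|$ hold for every $t$.

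For the dimension we use \cite[Theorem 7.9.6]{CL}. It states that a compact global attractor has finite fractal dimension if the semigroup is Lipschitz on it, locally uniformly in time, and satisfies \eqref{qs} there with $\|\cdot\|$ replaced by a compact seminorm on $D(A)$. If $\Omega$ is bounded, $\|\cdot\|$ is such a seminorm. The hypotheses therefore follow from Theorem \ref{T:wp} and Lemma \ref{L:qs}.
\end{proof}

\end{document}
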